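# The inverse scattering problem for kinks of smooth nonlinear Klein-Gordon equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse problem that leads from the Sturm-Liouville problem of a kink to its nonlinear Klein-Gordon potential is solved for smooth potentials and arbitrary reflection. For vacua of equal mass $m$, necessary and sufficient conditions are found for given scattering data to come from a $C^\infty$ potential. A $C^4$ potential is determined by its reflection coefficient on any interval, without bound-state data, unless a shape mode has frequency exactly $\sqrt3\,m/2$. In that case one more number suffices. The class $C^4$ cannot be replaced by any $C^{3,\alpha}$ with $\alpha<1$. All reflectionless $C^4$ kinks and smooth pulses are classified, and sine-Gordon and $\varphi^4$ are shown to be the only real-analytic potentials on the line with a reflectionless kink. In contrast, any finite set of shape frequencies is realized by a smooth potential with arbitrarily small reflection.

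## 1. Introduction

Kinks of nonlinear Klein-Gordon equations describe domain walls, dislocations and fluxons in Josephson junctions [1]. Their stability, their internal vibrations and their interaction with radiation are governed, to first order, by a single linear problem. It is natural to ask how much of the nonlinear model can be recovered from it.

The Hamiltonian $\int_{\mathbb R}[\varphi_t^2/2+\varphi_x^2/2+U(\varphi)]\,dx$ gives the field equation

$$\varphi_{tt}-\varphi_{xx}=-U'(\varphi). \tag{1.1}$$

For the sine-Gordon and $\varphi^4$ kinks, linearization produces the reflectionless Pöschl-Teller well $-l(l+1)\operatorname{sech}^2x$, with $l=1$ and $l=2$. Christ and Lee [2] proposed going backwards, from this well to $U$, and Trullinger and Flesch [3] did so for every $l\in\mathbb N$. Rabán, Alvarez-Nodarse and Quintero [4] expressed these potentials by a hypergeometric function, found their kinks by a recurrence, and treated the corresponding pulses. Non-integer $l$ was studied in Ref. [5]. For $l\ge3$ the third derivative of $U$ diverges at the vacua [2, 3]. The consequences of this singularity were recently examined in Ref. [6].

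Other reflectionless data were used in Refs. [7, 8, 9]. Bordag and Yurov [7] posed the general problem of finding the map between scattering data and field potentials. They solved it for some reflectionless classes, left open the case with reflection, and conjectured that reflectionless models always resemble sine-Gordon or $\varphi^4$. Vachaspati [8] stressed that the discrete spectrum does not determine $U$. Isospectral deformations of kinks were constructed by Kumar, and by Dey and Kumar [10].

Classical inverse scattering [11, 12, 13] needs the reflection coefficient and two numbers for each bound state, and it generally returns a potential $U$ that is singular at the vacua. To our knowledge, it has not been determined which data give a smooth $U$, nor how many of the data are then redundant. The aim of this study is to answer both questions.

Two older ideas are used. The first is that exponential tails produce "redundant" poles of the scattering matrix [14], a fact exploited in the inverse problem for Yukawa potentials [15]. The second is that, for wells of restricted support, the continued reflection coefficient contains the bound states, and the ratio of reflection to transmission is a convenient datum [16, 17, 18]. What is specific to kinks is that one number, the mass, fixes both the redundant poles and the lowest eigenvalue.

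Section 2 translates the regularity of $U$ into a property of the Sturm-Liouville problem and recalls the scattering theory that is needed. Section 3 continues the scattering coefficients to complex wavenumbers. Section 4 contains the main results: the characterization of the data (Theorem A) and uniqueness (Theorem B). Section 5 classifies the reflectionless kinks and pulses, and Section 6 constructs smooth potentials with prescribed shape modes. Section 7 gives the conclusions. The regularity arguments are collected in the Appendix.

## 2. The kink and its scattering data

A *kink potential* is a function $U\in C^2[\varphi_-,\varphi_+]$ with Hölder continuous $U''$, which is positive in the open interval and satisfies $U=U'=0$ and $U''=m^2>0$ at both ends. Unequal masses are treated in Section 4.4. Regularity is always understood up to the endpoints, and *smooth* means $C^\infty$.

The kink solves $\varphi_K'=\sqrt{2U(\varphi_K)}$. Perturbations $e^{i\omega t}\psi(x)$ obey

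$$-\psi''+V\psi=k^2\psi,\qquad V=U''(\varphi_K)-m^2,\qquad k^2=\omega^2-m^2. \tag{2.1}$$

The positive function $\varphi_K'$ solves (2.1) with $\omega=0$. It is therefore the ground state, and the kink is linearly stable. Conversely, a well $V$ with lowest eigenvalue $-m^2$ and ground state $\psi_0>0$ defines

$$\varphi_K=\int\psi_0\,dx,\qquad U(\varphi_K)=\psi_0^2/2, \tag{2.2}$$

and then $U''(\varphi_K)=m^2+V$.

The potentials $U(\varphi)$ and $\lambda^2U((\varphi-\varphi_0)/\lambda)$, with $\lambda>0$, have the same $V$, and we identify them. The phase of the reflection coefficient depends on the origin of $x$. We call the kink *centred* if its centre of energy is at the origin, that is, $\int x\,\varphi_K'^2\,dx=0$.

Put $z=e^{-m|x|}$. The following facts are proved in Appendices A.1 and A.2.

**(R1)** Let $r\in\{3,4,\dots,\infty\}$. Then $U\in C^r$ if and only if $V\in C^{r-2}(\mathbb R)$ and, at each end of the line, $V$ is a $C^{r-2}$ function of $z$ up to $z=0$.

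**(R2)** If $U''$ belongs to the Hölder class $C^s$, with $0<s\le2$, then $V=v_1z+O(z^s)$ at each end, for some constant $v_1$.

Let $f_\pm(x,k)$ be the Jost solutions of (2.1), which behave as $e^{\pm ikx}$ when $x\to\pm\infty$. For real $k\neq0$, write $f_-(x,k)=a(k)f_+(x,-k)+b(k)f_+(x,k)$. With $W[u,v]=uv'-u'v$,

$$2ik\,a(k)=W[f_-(k),f_+(k)],\qquad 2ik\,b(k)=-W[f_-(k),f_+(-k)]. \tag{2.3}$$

The transmission coefficient is $1/a$, and $|a|^2=1+|b|^2$. The reflection coefficients from the right and from the left are

$$R(k)=b(k)/a(k),\qquad R_-(k)=-b(-k)/a(k).$$

The bound states are the simple zeros $i\kappa_j$ of $a$ in the upper half-plane, with $0<\kappa_1<\dots<\kappa_N=m$. Those with $j<N$ are the *shape modes*, of frequencies $\omega_j=\sqrt{m^2-\kappa_j^2}$. One has

$$a(k)=\prod_{j=1}^N\frac{k-i\kappa_j}{k+i\kappa_j}\;\exp\left(\frac1{2\pi i}\int_{\mathbb R}\frac{\log(1+|b(p)|^2)}{p-k}\,dp\right). \tag{2.4}$$

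At a bound state $f_-=\beta_jf_+$, and counting nodes gives $(-1)^{N-j}\beta_j>0$. The norming constants are

$$c_j=\|f_+(i\kappa_j)\|^{-2}=\frac{\beta_j}{ia'(i\kappa_j)},\qquad c_j^-=\|f_-(i\kappa_j)\|^{-2}=\frac1{\beta_j\,ia'(i\kappa_j)}. \tag{2.5}$$

We use three classical results for real wells with $\int(1+|x|)|V|\,dx<\infty$. See Chapter 3, §5 of Ref. [12], and Refs. [11, 13].

**(S1)** The data $(R,\kappa_j,c_j)$ determine $V$. Namely, $V=-2\frac d{dx}A(x,x)$, where $A(x,\cdot)$ is the unique integrable solution of the Marchenko equation

$$A(x,y)+F(x+y)+\int_x^\infty A(x,\xi)F(\xi+y)\,d\xi=0,\qquad y\ge x, \tag{2.6}$$

$$F(x)=\frac1{2\pi}\int_{\mathbb R}R(k)e^{ikx}dk+\sum_jc_je^{-\kappa_jx}. \tag{2.7}$$

The data $(R_-,\kappa_j,c_j^-)$ determine $V(-x)$ in the same way.

**(S2)** Let $R$ be a Schwartz function with $R(-k)=\overline{R(k)}$ and $1-|R|^2\ge Ck^2/(1+k^2)$, where $C>0$. Given distinct $\kappa_j>0$, define $a$ by (2.4) with $(1-|R|^2)^{-1}$ in place of $1+|b|^2$. Suppose that:

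- $ka(k)$ is continuous for $\operatorname{Im}k\ge0$;
- $ka(k)[1+R(k)]\to0$ as $k\to0$;
- $R_-=-R(-k)a(-k)/a(k)$ is a Schwartz function.

Then, for any $c_j>0$, the triple $(R,\kappa_j,c_j)$ is the scattering data of a well $V$. Its transmission coefficient is $1/a$, and its left data are $R_-$ and $c_j^-=-1/[c_ja'(i\kappa_j)^2]$.

**(S3)** If $V$ is a Schwartz function, then $R(k)$ decays faster than any power as $k\to\pm\infty$.

## 3. Solving the Sturm-Liouville problem for complex wavenumbers

### 3.1 Continuation of the Jost solutions

Suppose that, for some $s>0$,

$$V(x)=\sum_{j=1}^Jv_je^{-jmx}+O(e^{-smx}),\qquad x\to+\infty, \tag{3.1}$$

where $J$ is the largest integer smaller than $s$. By (R1) and (R2), this holds with $s=2$ if $U\in C^4$, and with every $s$ if $U$ is smooth. We show that $f_+$ is meromorphic for $\operatorname{Im}k>-sm/2$, with at most simple poles at $k=-inm/2$, $1\le n\le J$.

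Put $f_+=e^{ikx}y$, so that $y''+2iky'=Vy$. Define $y_0=1$ and

$$jm\,(jm-2ik)\,y_j(k)=\sum_{p=1}^jv_p\,y_{j-p}(k),\qquad 1\le j\le J.$$

Each $y_j$ is rational, and its poles are simple and lie among the points $-inm/2$ with $n\le j$. Write $y=\sum_{j\le J}y_je^{-jmx}+\eta$. Then $\eta''+2ik\eta'=V\eta+\rho$, where $\rho=O(e^{-smx})$ is a linear combination of the $y_j(k)$ with coefficients independent of $k$. We solve

$$\eta(x)=\int_x^\infty\frac{e^{2ik(\xi-x)}-1}{2ik}\,[V\eta+\rho](\xi)\,d\xi. \tag{3.2}$$

For $\operatorname{Im}k\ge-\delta$, with $0<2\delta<sm$, the kernel is bounded by $(\xi-x)e^{2\delta(\xi-x)}$. In terms of $Z=e^{smx}\eta$, Eq. (3.2) is thus a Volterra equation with a bounded source and a kernel dominated by $C|V(\xi)|$. Its Neumann series converges on every half-line $x\ge x_0$, locally uniformly in $k$ away from the poles of the $y_j$. Since $\eta$ is linear in $\rho$, the claim follows.

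The construction gives two further facts.

First, the residue of $f_+$ at $-inm/2$ solves (2.1) and is $O(e^{-nmx/2})$, because only the $y_j$ with $j\ge n$ have a pole there. Hence

$$\operatorname*{Res}_{k=-inm/2}f_+(x,k)=\text{const}\cdot f_+(x,inm/2). \tag{3.3}$$

Second, all the $y_j$ are bounded for $|\operatorname{Re}k|\ge1$. Therefore $f_+(0,k)$ and $f_+'(0,k)$ are $O(|k|)$ in the strip $|\operatorname{Im}k|\le\delta$ as $|\operatorname{Re}k|\to\infty$.

The same statements hold for $f_-$ when $V$ has such an expansion at $-\infty$.

### 3.2 Poles of the reflection coefficient

By (2.3), $kb(k)$ is meromorphic for $|\operatorname{Im}k|<sm/2$, with at most simple poles at $k=inm/2$, $n\ne0$.

Consider a bound state with $\kappa_j<sm/2$ that is not a multiple of $m/2$. Insert $f_-=\beta_jf_+$ in (2.3), and use the identity $W[f_+(k),f_+(-k)]=-2ik$ and its analogue for $f_-$. Together with (2.5), this gives

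$$b(i\kappa_j)=\beta_j,\qquad b(-i\kappa_j)=-1/\beta_j,\qquad \operatorname*{Res}_{k=i\kappa_j}R=ic_j. \tag{3.4}$$

Thus, *apart from the points $inm/2$, the poles of $R$ in the strip $0<\operatorname{Im}k<sm/2$ are exactly the bound states, and their residues give the norming constants.*

If instead $\kappa_j=nm/2<sm/2$, then (3.3) shows that the residues of $b$ at $\pm i\kappa_j$ are multiples of $W[f_-(i\kappa_j),f_+(i\kappa_j)]=0$. So $b$ is regular at both points. For smooth $U$ this always applies to the zero mode, $\kappa_N=m$.

### 3.3 Smooth potentials

Let $\mathcal B_m$ be the real vector space of functions $b$ with the following properties.

1. The function $kb(k)$ is meromorphic in $\mathbb C$, with at most simple poles, located at $k=inm/2$ with $n\in\mathbb Z\setminus\{0,\pm2\}$.
2. One has $\overline{b(k)}=b(-\bar k)$.
3. In every horizontal strip, $b(k)$ decays faster than any power as $|\operatorname{Re}k|\to\infty$, uniformly in $\operatorname{Im}k$.

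The coefficient $b$ of a smooth kink potential belongs to $\mathcal B_m$. Property 1 has just been proved, and property 2 holds because $V$ is real.

For property 3, multiply $kb(k)$ by a polynomial that removes its poles in $0\le\operatorname{Im}k\le\delta$, and call the product $h$. By Section 3.1, $h=O(|k|^d)$ in this strip for some $d$. By (S3), $h=O(|k|^{-p})$ on the real axis for every $p$. The three-lines theorem, applied to $h(k)e^{-(k-k_0)^2}$ with $k_0$ real, gives

$$|h(k_0+i\theta\delta)|\le C_p(1+|k_0|)^{-p(1-\theta)+d\theta},\qquad 0\le\theta\le1.$$

Since $p$ and $\delta$ are arbitrary, property 3 holds in the upper half-plane. The lower half-plane is treated in the same way.

## 4. From the scattering data to nonlinear Klein-Gordon potentials

By Section 3.2, $R$ reveals every bound state of a $C^4$ potential, except possibly those at $\kappa=m$ and $\kappa=m/2$. The second has frequency

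$$\omega_*=\sqrt3\,m/2 .$$

We denote its norming constant by $c_*$, and set $c_*=0$ when this mode is absent.

### 4.1 Changing one norming constant

Let $g=f_+(\cdot,i\kappa)$ be a bound state with norming constant $c$. For $\gamma\ge-c$, the double commutation formula [19] reads

$$\widetilde V=V-2(\log\tau)'',\qquad \tau=1+\gamma\int_x^\infty g^2. \tag{4.1}$$

It replaces $c$ by $c+\gamma$, and removes the eigenvalue if $\gamma=-c$. It leaves $R$, the other eigenvalues and their norming constants unchanged.

We recall the reason. The map

$$f\mapsto\tilde f=f-\frac{\gamma\, g\,W[g,f]}{(k^2+\kappa^2)\,\tau}$$

sends solutions to solutions. It sends $f_+(\pm k)$ to the new right Jost solutions, and $f_-$ to a nonzero multiple of the new left one. The new right Jost solution at $i\kappa$ is $g/\tau$. The norms follow from the identity $\int_x^\infty\tilde f^2=\int_x^\infty f^2-\gamma\tau^{-1}(\int_x^\infty gf)^2$ for decaying solutions.

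*If $U\in C^r$ and $\kappa\in\{m/2,m\}$, the new potential is also $C^r$*, provided the zero mode is not removed. Indeed,

$$(\log\tau)''=-2\gamma gg'/\tau-\gamma^2g^4/\tau^2. \tag{4.2}$$

By Appendix A.2, at either end of the line, the functions $g^2$, $gg'$ and the tail integral of $g^2$ equal $z^{2\kappa/m}$ times $C^{r-2}$ functions of $z$. The exponent is $1$ or $2$. Hence (4.2) is $C^{r-2}$ in $z$ at any end where $\tau$ has a nonzero limit. The only other case is $\gamma=-c$ at $x\to-\infty$. There $\tau=c\int_{-\infty}^xg^2$, and the powers of $z$ cancel in (4.2), whatever the exponent. Now apply (R1).

*Exactly one value of $c_N$ centres the kink.* To see this, let $P(x)=\int_x^\infty\psi_0^2$, with $\|\psi_0\|=1$. When $c_N$ is multiplied by $\lambda>0$, Eq. (4.1) changes $P$ into

$$P_\lambda=\frac{\lambda P}{1+(\lambda-1)P}.$$

The centre moves by $\int(P_\lambda-P)\,dx$. This quantity is continuous and strictly increasing in $\lambda$. By monotone convergence, it tends to $-\infty$ as $\lambda\to0$ and to $+\infty$ as $\lambda\to\infty$.

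### 4.2 Characterization of the data

**Theorem A.** *Let $0<\kappa_1<\dots<\kappa_N=m$. A smooth kink potential with coefficient $b$, and with exactly these bound states, exists if and only if:*

*(i) $b\in\mathcal B_m$;*

*(ii) $(-1)^N\lim_{k\to0}ik\,b(k)\ge0$;*

*(iii) for each $j<N$ with $\kappa_j\ne m/2$,*

$$b(i\kappa_j)\,b(-i\kappa_j)=-1,\qquad(-1)^{N-j}\,b(i\kappa_j)>0;$$

*(iv) $b$ is regular at $\pm im/2$ if $m/2$ is one of the $\kappa_j$.*

*If $m/2$ is not one of the $\kappa_j$, there is exactly one such potential with a centred kink. Otherwise there is exactly one for each $c_*>0$.*

In particular, smooth potentials without shape modes are in one-to-one correspondence with the half-space $\lim_{k\to0}ikb(k)\le0$ of the linear space $\mathcal B_m$. Sine-Gordon corresponds to $b=0$.

*Necessity.* Conditions (i), (iii) and (iv) were obtained in Section 3. Setting $k=0$ in (2.3) gives

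$$\lim_{k\to0}ikb(k)=\lim_{\kappa\downarrow0}\kappa\, a(i\kappa).$$

By (2.4), $a(i\kappa)$ has the sign $(-1)^N$ for small $\kappa>0$. This proves (ii).

*Sufficiency.* Define $a$ by (2.4), and put $R=b/a$ and $R_-(k)=-b(-k)/a(k)$. By (i) and Cauchy's estimates, $kb(k)$ is a Schwartz function on the real line.

If $b$ is regular at $0$, then $\log(1+|b|^2)$ is a Schwartz function. If $b$ has a pole at $0$, write $1+|b|^2=(1+k^{-2})\varrho$. Then $\log\varrho$ belongs to every Sobolev space, and the factor $1+k^{-2}$ contributes $(k+i)/k$ to (2.4). In either case the remaining exponential and its reciprocal are bounded and continuous for $\operatorname{Im}k\ge0$, and all their derivatives are bounded on $\mathbb R$.

It follows that $R$ and $R_-$ are Schwartz functions, that $ka$ is continuous, and that $1-|R|^2=(1+|b|^2)^{-1}\ge Ck^2/(1+k^2)$.

We also need $ka(1+R)=k(a+b)\to0$ as $k\to0$. This is clear if $b$ is regular at $0$. Otherwise, the limits of $-ika$ and $ikb$ are real and have the same modulus. By (2.4) and (ii), both have the sign $(-1)^N$, so they are equal. Hence (S2) applies.

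For $\kappa_j\notin\{m/2,m\}$, choose

$$c_j=\frac{b(i\kappa_j)}{ia'(i\kappa_j)}.$$

This is positive by (iii), because $ia'(i\kappa_j)$ has the sign $(-1)^{N-j}$. Choose the remaining one or two norming constants to be arbitrary positive numbers. Then (S2) gives a well $V$, and the first condition in (iii) yields $c_j^-=-b(-i\kappa_j)/[ia'(i\kappa_j)]$. Therefore

$$\operatorname*{Res}_{k=i\kappa_j}R=ic_j,\qquad\operatorname*{Res}_{k=i\kappa_j}R_-=ic_j^-,\qquad\kappa_j\notin\{m/2,m\}. \tag{4.3}$$

All other poles of $R$ and $R_-$ in the upper half-plane lie at the points $inm/2$. They are simple, since by (i) and (iv) no pole of $b(\pm k)$ meets a zero of $a$.

Now move the contour in (2.7) to $\operatorname{Im}k=(J+\frac12)m/2$, for any $J\ge2$. This is allowed by the decay of $b$ in strips. By (4.3), the poles at $i\kappa_j$ cancel the corresponding bound-state terms exactly, and there remains

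$$F(x)=\sum_{n=1}^J\gamma_ne^{-nmx/2}+O\big(e^{-(J+1/2)mx/2}\big).$$

The remainder obeys the same estimate after any number of differentiations. Thus $F(2x)=G(e^{-mx})$, where $G\in C^\infty[0,\infty)$ and $G(0)=0$.

Appendix A.3 shows that $V$ is then a smooth function of $e^{-mx}\in[0,\infty)$. The same argument with $R_-$ shows that $V$ is a smooth function of $e^{mx}\in[0,\infty)$. Its lowest eigenvalue is $-m^2$, so by (R1), Eq. (2.2) defines a smooth kink potential.

*Counting the solutions.* Equations (2.4), (2.5) and (3.4) fix all the data except $c_*$ and $c_N$. By Section 4.1, centring fixes $c_N$, and (S1) completes the proof. ∎

### 4.3 The reflection coefficient determines the potential

Here less regularity is needed, and no information on the spectrum is assumed.

**Theorem B.** *Let $r\in\{4,5,\dots,\infty\}$, and let $U$ be a $C^r$ kink potential with centred kink. Let $\mathcal F$ be the set of $C^r$ kink potentials with centred kink that have the same mass as $U$ and the same reflection coefficient on some interval of real $k$.*

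*(a) All members of $\mathcal F$ have the same shape frequencies, except possibly $\omega_*$. Two members with the same $c_*$ coincide.*

*(b) Exactly one member has $c_*=0$. Either it is the only member, or $c_*$ takes every value in $[0,\infty)$.*

*Proof.* By Section 3.2 with $s=2$, $R$ is meromorphic for $0<\operatorname{Im}k<m$ and continuous up to $\mathbb R\setminus\{0\}$. By the reflection principle, it is determined by its values on an interval. Every shape mode has $\kappa_j<m$, so (3.4) recovers all pairs $(\kappa_j,c_j)$ with $j<N$ and $\kappa_j\ne m/2$.

Two members with the same $c_*$ can therefore differ only in $c_N$. By (S1), they are related by (4.1) at $\kappa=m$. Since both are centred, $\gamma=0$. This proves (a).

If some member has $c_*>0$, apply (4.1) at $\kappa=m/2$ with any $\gamma\ge-c_*$, and then at $\kappa=m$ to centre the kink. Both steps preserve $R$ and the class $C^r$. Hence every value in $[0,\infty)$ is attained, which proves (b). ∎

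For $r=\infty$, Theorem A decides between the two alternatives. Adding the mode $\omega_*$ at fixed $R$ multiplies $a$ and $b$ by $(k-im/2)/(k+im/2)$. This factor produces exactly the sign changes that (ii) and (iii) require when a bound state is inserted at $m/2$. Only the regularity at $-im/2$ can fail. Hence $\mathcal F$ is a half-line precisely when its member with $c_*=0$ satisfies $b(-im/2)=0$.

### 4.4 Vacua with different masses

Suppose now that $U''(\varphi_-)=m_-^2>m^2=U''(\varphi_+)$, as in the $\varphi^6$ model. Then $f_-\sim e^{-ik_-x}$, where $k_-=(k^2+m^2-m_-^2)^{1/2}$ and $\operatorname{Im}k_-\ge0$. We keep the definition $R=b/a$ through (2.3), so $R$ describes reflection from the lighter side. Since $|R|=1$ for $0<k^2<m_-^2-m^2$, such a kink is never reflectionless.

*In this case Theorem B(a) still holds, exactly one member of $\mathcal F$ has $c_*=0$, and $\mathcal F$ has at most two members.*

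Indeed, (S1) remains true for the right data, with the same kernel (2.7) [13]. The formula $\operatorname{Res}R=ic_j$ uses only the continuation of $f_+$. At the left end, the regularity arguments apply with $z=e^{m_-x}$. The exponent in Section 4.1 is still $2$ for the zero mode, and it plays no role when a mode is removed. This proves the first two assertions.

For the mode $\omega_*$, the exponent at the left end is $\sigma=(4-3m^2/m_-^2)^{1/2}$, which lies strictly between $1$ and $2$. Suppose that two members had different positive values of $c_*$. They would be related by (4.1) at $\kappa=m/2$ and then at $\kappa=m$. By (4.2), their wells would differ by $Cz^\sigma(1+o(1))+O(z^2)$ with $C\ne0$. This is impossible for two $C^2$ functions of $z$.

### 4.5 An example: the Pöschl-Teller well

For $V=-l(l+1)\operatorname{sech}^2x$ with real $l>0$, one has $m=l$ and the well-known coefficient $b(k)=i\sin(\pi l)/\sinh(\pi k)$.

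If $l$ is not an integer, $b$ has poles at all integer multiples of $i$. Condition (i) then forces $l=2/n$ with $n\ge3$, and for these values all the conditions hold.

If $l$ is an integer, then $b=0$, and (iii) excludes every shape mode except $\kappa=l/2$. This leaves $l=1$ and $l=2$, and explains the singularities of the hierarchy in Refs. [2, 3, 4].

## 5. Reflectionless kinks and pulses

### 5.1 Kinks

Choose units in which $m=2$. For $|\varepsilon|<1$, let $P_\varepsilon(y)=1+\varepsilon(3y-y^3)/2$, and define $U_\varepsilon$ parametrically by

$$\varphi=\int_0^y\frac{d\xi}{P_\varepsilon(\xi)},\qquad U_\varepsilon=\frac{(1-y^2)^2}{2P_\varepsilon(y)^2},\qquad-1\le y\le1. \tag{5.1}$$

These potentials are analytic on their closed intervals, and $U_0$ is the $\varphi^4$ potential. They form Kumar's isospectral family [10]. The new point is that nothing else occurs.

**Theorem C.** *(a) If $U\in C^4$ and $R$ vanishes on an interval, then $U$ is the sine-Gordon potential or one of the $U_\varepsilon$.*

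*(b) Among these, only sine-Gordon and $\varphi^4$ extend to real-analytic functions on $\mathbb R$, or to meromorphic functions on $\mathbb C$.*

*(c) For any other reflectionless data with $\kappa_N=m$, let $s_*$ be the smallest of the numbers $2\kappa_j/m$ that differ from $1$ and $2$. Then $U''\in C^{s_*}$, and $U''\notin C^s$ for every $s>s_*$.*

*Proof of (a).* Since $R\equiv0$ has no poles, (3.4) shows that every $\kappa_j$ equals $1$ or $2$. If $N=1$, then $V$ is a translate of $-2\operatorname{sech}^2 2x$ multiplied by $4$, and $U$ is sine-Gordon.

If $N=2$, a translation makes $c_1$ equal to its value for $-6\operatorname{sech}^2x$. By (S1), $V$ is then obtained from that well by (4.1), with $g\propto\operatorname{sech}^2x$. With $y=\tanh x$,

$$\int_x^\infty\operatorname{sech}^4\xi\,d\xi=\tfrac23\left[1-\tfrac12(3y-y^3)\right].$$

So $\tau$ is a positive multiple of $P_\varepsilon(y)$, and $\gamma>-c$ corresponds to $|\varepsilon|<1$. The new ground state is $(1-y^2)/P_\varepsilon(y)$, and (2.2) gives (5.1).

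*Proof of (b).* The potential $U_{-\varepsilon}$ is the mirror image of $U_\varepsilon$, so let $\varepsilon>0$. Then $P_\varepsilon>0$ on $(-\infty,1]$, and $\varphi$ tends to a finite value $\varphi_\infty$ as $y\to-\infty$.

Suppose that $U_\varepsilon$ has an extension $\widehat U$ of either kind. By analytic continuation, (5.1) holds with $\widehat U$ for all $y\le1$. In particular $\widehat U\to0$ at $\varphi_\infty$, so $\widehat U$ is holomorphic there.

Put $y=\coth\zeta$. Then $\varphi$ is holomorphic near $\zeta=0$, and

$$\varphi_\zeta=\frac{1-y^2}{P_\varepsilon(y)},\qquad\varphi_\zeta(0)=0,\qquad\varphi_\zeta^2=2\widehat U(\varphi).$$

Hence $\varphi_{\zeta\zeta}=\widehat U'(\varphi)$, and uniqueness for this equation shows that $\varphi$ is even in $\zeta$. Then $\varphi_\zeta$ is odd, so $P_\varepsilon$ is an odd polynomial. This contradicts $P_\varepsilon(0)=1$.

*Proof of (c).* If $U''\in C^s$ with $s>s_*$, then (R2) and (3.4) would give $R$ a pole at $is_*m/2$, which is impossible.

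Conversely, for $R=0$, Eq. (2.6) reduces to a finite linear system [20]. It shows that, at either end, $V$ and $\varphi_K'/z$ are analytic functions of the variables $z^{2\kappa_j/m}$ near the origin, where the first vanishes and the second does not. In particular, the distance $w$ from $\varphi_K$ to the vacuum is comparable to $z$.

Thus $U'''(\varphi_K)=V'/\varphi_K'$ is a convergent series in powers $z^{\sigma-1}$, where $\sigma$ runs over nonempty sums of the numbers $2\kappa_j/m$. If $s_*<1$, every $\sigma$ is at least $s_*$, so $U'''=O(w^{s_*-1})$. If $s_*>1$, either $\sigma=1$ or $\sigma\ge s_*$, and one more differentiation gives $U''''=O(w^{s_*-2})$. Integration yields $U''\in C^{s_*}$ in both cases. ∎

For the hierarchy of Ref. [4], part (c) gives the exact exponent $s_*=2/l$ for $l\ge3$.

Part (c) also shows that the regularity assumed in Theorems B and C(a) is sharp. Given $\alpha<1$, choose any number of $\kappa_j$ in the interval $((1+\alpha)m/2,\,m)$, with arbitrary norming constants. All the resulting potentials are of class $C^{3,\alpha}$, and all have $R\equiv0$.

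### 5.2 Pulses

Let $U$ be smooth on $[0,\varphi_0]$ and positive in the interior, with

$$U(0)=U'(0)=U(\varphi_0)=0,\qquad U''(0)=m^2,\qquad U'(\varphi_0)<0.$$

Its static solution $\Phi$ is an even pulse. Since $\Phi'$ has exactly one zero, $\kappa_{N-1}=m<\kappa_N$.

The tails of a pulse are like those of a kink, so Section 3 applies for every $s$. If $R\equiv0$, then (3.4) forces every $\kappa_j$ to be a multiple of $m/2$. Therefore

$$\{\kappa_j\}=\{m,\ nm/2\}\quad\text{or}\quad\{\kappa_j\}=\{m/2,\ m,\ nm/2\},\qquad n=3,4,\dots \tag{5.2}$$

Evenness gives $\beta_j=(-1)^{N-j}$, which fixes the norming constants. So each set in (5.2) corresponds to at most one potential.

Conversely, each set occurs. With these norming constants, the reflectionless well is even and is a rational function of $e^{-mx}$ [20]. Let $\psi$ be its odd eigenfunction with $\kappa=m$, taken positive for $x>0$, and put $\Phi=\int_x^\infty\psi$ and $U(\Phi)=\psi^2/2$. Then $U$ is smooth at $0$ by Appendix A.2. It is smooth at $\varphi_0=\Phi(0)$ because $\Phi$ and $\psi^2$ are analytic functions of $x^2$ and $\Phi''(0)\ne0$.

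Hence *the smooth reflectionless pulses form exactly two sequences*. All are unstable, with growth rate $\frac m2\sqrt{n^2-4}$. The quartic pulse of Ref. [4] is the case $n=4$ of the first sequence, and the cubic pulse is the case $n=3$ of the second.

## 6. Control of the shape modes

A smooth reflectionless kink has at most one shape mode, and its frequency is $\omega_*$. This restriction disappears as soon as any reflection is allowed.

**Theorem D.** *Given any finite set of frequencies in $(0,m)$ and any $\delta>0$, there is an even smooth kink potential of mass $m$ whose shape frequencies are exactly these, and for which $|R(k)|<\delta$ for all real $k$.*

*Proof.* Let $\kappa_1<\dots<\kappa_{N-1}$ correspond to the given frequencies. If the set is empty, take sine-Gordon. Otherwise, for $\Lambda>0$, let $Q$ be the odd real polynomial of degree at most $2N-3$ with

$$Q(-\kappa_j)=(-1)^{N-j}e^{-\Lambda\kappa_j^2},\qquad j<N.$$

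Put $b(k)=Q(ik)\,e^{-\Lambda k^2}$. This entire function belongs to $\mathcal B_m$, vanishes at $0$, and satisfies $b(\pm i\kappa_j)=\pm(-1)^{N-j}$. All the conditions of Theorem A hold.

In the construction of Section 4.2, take $c_j=(-1)^{N-j}/[ia'(i\kappa_j)]$ for every $j$. Then $c_j^-=c_j$, and $R_-=R$ because $b$ is odd. By (S1), $V$ is even, and so is $U$ about the midpoint of its interval.

The coefficients of $Q$ are $O(e^{-\Lambda\kappa_1^2})$. Therefore $\sup_{\mathbb R}|R|\le\sup_{\mathbb R}|b|\to0$ as $\Lambda\to\infty$. ∎

In particular, the spectrum $\omega^2=l^2-\kappa^2$, $\kappa=1,\dots,l$, of each singular Pöschl-Teller model is also the spectrum of smooth double wells. Their reflection can be made arbitrarily small, but for $l\ge3$ it cannot be made zero.

## 7. Conclusions

The inverse problem for kinks, solved in Ref. [4] for one sequence of reflectionless wells, has been solved here for all smooth potentials with vacua of equal mass. The procedure has three steps: (i) the regularity of $U$ is expressed as regularity of $V$ in the variable $e^{-m|x|}$; (ii) this confines the redundant poles to the points $inm/2$; (iii) the Marchenko equation shows that the resulting conditions are also sufficient.

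Only two of these points, $im/2$ and $im$, can coincide with a bound state of a kink. The second is the zero mode, whose norming constant is fixed by the position of the kink. The first accounts for the only ambiguity that the reflection coefficient leaves. For $R=0$, this ambiguity is the family that joins sine-Gordon to $\varphi^4$.

Three observations delimit these results.

1. For unequal masses we have proved uniqueness, but not a characterization of the data.
2. Theorem C proves the conjecture of Ref. [7], in a sharp form, for potentials analytic on the real line. That reference also considers continuations through singular vacua, which we have not classified.
3. All the kinks constructed here are linearly stable. Their long-time nonlinear dynamics has not been addressed.

## Appendix A. Regularity at the vacua

We work at $x\to+\infty$, with $z=e^{-mx}$. The other end is analogous. Away from the vacua, (R1) is immediate because $\varphi_K'>0$.

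### A.1 From $U$ to $V$

Let $w=\varphi_+-\varphi_K$. Then $w_x=-m\,w\,q(w)$, where, by Taylor's formula,

$$q(w)^2=\frac2{m^2}\int_0^1(1-\sigma)\,U''(\varphi_+-\sigma w)\,d\sigma,\qquad q(0)=1.$$

Integration gives

$$z=Cw\exp\int_0^w\left(\frac1{q(\xi)}-1\right)\frac{d\xi}\xi,\qquad C>0.$$

If $U\in C^r$, then $q\in C^{r-2}$ and the integrand is $C^{r-3}$. So $w\mapsto z$ is a $C^{r-2}$ diffeomorphism near $0$, and $V=U''(\varphi_+-w)-m^2$ is $C^{r-2}$ in $z$.

If $U''\in C^s$ with $s\le2$, the same formula gives $w=C^{-1}z\,[1+O(z^{\min(s,1)})]$. Inserting this in $V=\text{const}\cdot w+O(w^s)$ proves (R2).

### A.2 From $V$ to $U$

Let $V=v(z)$, with $v\in C^{r-2}$ and $v(0)=0$. Write $f_+(x,i\kappa)=e^{-\kappa x}h(z)$ and $\nu=2\kappa/m>0$. Then $h(0)=1$, $zh'\to0$ as $z\to0$, and Eq. (2.1) becomes $(z^{1+\nu}h')'=m^{-2}z^{\nu-1}vh$. Therefore

$$zh'(z)=\frac1{m^2}\int_0^1\sigma^{\nu-1}v(z\sigma)\,h(z\sigma)\,d\sigma. \tag{A.1}$$

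Since $v(z)/z\in C^{r-3}$, dividing (A.1) by $z$ and arguing by induction gives $h\in C^{r-2}$. Equation (A.1) then gives $zh'\in C^{r-2}$ as well. Moreover,

$$\int_x^\infty f_+^2\,d\xi=\frac{z^\nu}m\int_0^1\sigma^{\nu-1}h(z\sigma)^2\,d\sigma .$$

These are the facts used in Section 4.1.

For $\kappa=m$, Eq. (2.2) shows that $w$ is a constant multiple of $\int_0^zh$. This is a $C^{r-1}$ change of variable near $0$. Hence $U''=m^2+v(z)$ is $C^{r-2}$ in $w$, which completes the proof of (R1).

### A.3 Smoothness of the solution of the Marchenko equation

Suppose that $F(2x)=G(e^{-mx})$, where $G(z)=zG_1(z)$ and $G_1\in C^\infty[0,\infty)$. In Eq. (2.6), put

$$u=e^{-m(y-x)/2},\qquad\sigma=e^{-m(\xi-x)/2},\qquad A(x,y)=zu\,Y(z,u).$$

Then $F(x+y)=G(zu)$ and $F(\xi+y)=G(zu\sigma)$, and the equation becomes

$$Y(z,u)+G_1(zu)+\frac{2z}m\int_0^1\sigma\,G_1(zu\sigma)\,Y(z,\sigma)\,d\sigma=0,\qquad0\le u\le1. \tag{A.2}$$

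The integral operator is compact on $C[0,1]$, depends smoothly on $z\in[0,\infty)$, and vanishes at $z=0$. For $z>0$, a continuous solution of the homogeneous version of (A.2) gives an integrable solution of the homogeneous version of (2.6), which vanishes by (S1).

By the Fredholm alternative, (A.2) has a unique solution for every $z\ge0$, and this solution is smooth in $z$. By (S1), it yields the Marchenko kernel $A$. Consequently

$$V=2m\,z\,\frac{d}{dz}\big[zY(z,1)\big]$$

is a smooth function of $z\in[0,\infty)$ that vanishes at $z=0$, as required in Section 4.2.
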